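\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\spec}{{\rm Spec}}
\newcommand{\zar}{{\rm Zar}}
\newcommand{\kr}{{\rm Kr}}
\newcommand{\cons}{{\mathtt{cons}}}
\newcommand{\ztop}{{\mathtt{zar}}}
\newcommand{\Cl}{{\mathtt{Cl}}^{\mathtt{cons}}}
\newcommand{\FF}{\overline{\boldsymbol{F}}}
\newcommand{\f}{{\boldsymbol{f}}}

\swapnumbers
\newtheoremstyle{st}{9pt}{9pt}{\itshape}{}{\scshape}{.}{.7em}{}
\newtheoremstyle{rk}{9pt}{9pt}{}{}{\scshape}{.}{.7em}{}
\theoremstyle{st}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{rk}
\newtheorem{oss}[thm]{Remark}
\renewcommand{\proofname}{\normalfont\textsc{Proof}}

\title[Spaces of valuation domains as prime spectra]{Spaces of valuation domains as prime spectra: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

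\begin{document}

\begin{abstract}
Let $A$ be {\sl any} subring of a field $K$. We give a short proof that the space $\zar(K|A)$ of valuation domains of $K$ containing $A$ is canonically homeomorphic to the prime spectrum of its Kronecker function ring, for both the Zariski and the constructible topology. The proof uses no structure theory of function rings and no ultrafilters. It rests on the fact that, if finitely many elements of a local ring add up to $1$, then one of them is a unit. We also give short proofs of the theorems of Finocchiaro, Fontana and Loper relating constructible closures to intersections of valuation domains and to e.a.b.\ semistar operations.
\end{abstract}

\maketitle

\section{Introduction}

In his work on resolution of singularities, Zariski put a topology on the set $\zar(K|A)$ of valuation domains of a field $K$ containing a subring $A$, and proved its quasi-compactness \cite{za}. For $K$ the quotient field of $A$, Dobbs, Fedder and Fontana showed that this space is spectral \cite{dff}, and Dobbs and Fontana identified it with the prime spectrum of a Kronecker function ring \cite{df}. For an arbitrary subring $A$, the appropriate ring is
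$$
\kr(K|A):=\bigcap\{V(T)\mid V\in\zar(K|A)\},
$$
where $V(T)$ is the trivial extension of $V$ to $K(T)$. The main theorem of Finocchiaro, Fontana and Loper \cite[Corollaries 3.6 and 3.11]{ffl} says that $Q\mapsto\kr(K|A)_Q\cap K$ is a homeomorphism from $\spec(\kr(K|A))$ onto $\zar(K|A)$, for the Zariski and for the constructible topology. The Zariski case had been obtained by Heubo-Kwegna \cite{heu}. Our goal is a simpler proof of this theorem and of its applications in \cite{ffl}. We claim novelty only for the proofs.

The proof in \cite{ffl}, which follows \cite{df} and \cite{heu}, passes through the space of valuation overrings of $R:=\kr(K|A)$ and has five steps. Halter-Koch's theory of function rings \cite{hk} shows that $R$ is a B\'ezout domain. The spectrum of a Pr\"ufer domain is homeomorphic to its space of valuation overrings. The valuation overrings of $R$ are trivial extensions. Contraction to $K$ is a homeomorphism on the space of trivial extensions. Lastly, an argument with ultrafilters handles the constructible topology. See \cite{survey} for a survey, and \cite{ol} for a version in terms of locally ringed spaces. Spectrality alone has quick proofs that verify Hochster's topological axioms (for instance \cite{fi} and the appendix of \cite{ku}). These produce a ring only through Hochster's realization theorem \cite{ho}, and they do not determine $\spec(R)$.

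In Section 2 we fix notation and check the elementary properties of $V(T)$.

Section 3 contains the proof of the main theorem. For a nonzero polynomial $f=\sum a_iT^i$, the identity $\sum T^i(a_i/f)=1$ determines at once every local ring between $R$ and $K(T)$. Thus we need not know in advance that $R$ is B\'ezout or Pr\"ufer, and we can compare $\spec(R)$ with $\zar(K|A)$ directly. The elements $1/(x+T)$ then give both the injectivity and the openness of the map $\zar(K|A)\to\spec(R)$.

In Section 4 we prove the three theorems of \cite[Section 4]{ffl}. The original proofs depend on a result about ultrafilter limits and $t$-maximal ideals, and on the theory of Kronecker function rings of semistar operations. We replace the former by a finite intersection argument, and the latter by one application of Zorn's Lemma.

\section{Preliminaries, Spectral Spaces and Trivial Extensions}

A topological space is \emph{spectral} if it is homeomorphic to $\spec(R)$ for some ring $R$. Here $\spec(R)$ has as a basis the quasi-compact open sets $D(h):=\{Q\mid h\notin Q\}$, for $h\in R$. The \emph{constructible topology} on a space $X$ is generated by the quasi-compact open sets and their complements. We write $X^\cons$ for the resulting space and $\Cl$ for its closure operator. By definition, a homeomorphism $X\to X'$ is also a homeomorphism $X^\cons\to X'^{\,\cons}$.

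We quote two classical facts. Neither is used to establish the homeomorphisms of Theorem \ref{main}.

\begin{enumerate}
\item[(H)] If $X$ is spectral, then $X^\cons$ is compact and Hausdorff \cite[Theorem 1]{ho}.
\item[(O)] For a ring $R$, the ring $R^{\rm af}:=R[X_r\mid r\in R]/(r^2X_r-r,\ rX_r^2-X_r\mid r\in R)$ is absolutely flat, and contraction is a homeomorphism $\spec(R^{\rm af})\to\spec(R)^\cons$ (\cite{oli}; see also \cite[Theorem 2.1(4)]{ffs}).
\end{enumerate}

Throughout, $K$ is a field, $A$ is any subring of $K$, and $T$ is an indeterminate. Local rings need not be Noetherian. A \emph{valuation domain of $K$} is a subring $V$ containing $x$ or $x^{-1}$ for each $x\in K^\times$. It is local, with maximal ideal $M_V$, and for $a_0,\dots,a_n\in K$ we have $(a_0,\dots,a_n)V=a_jV$ for some $j$.

Set $Z:=\zar(K|A)$, and note that $K\in Z$. The \emph{Zariski topology} on $Z$ has as a basis the sets
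$$
B_F:=\{V\in Z\mid F\subseteq V\},\qquad F\subseteq K\text{ finite}.
$$
We denote this space by $Z^\ztop$ and write $B_x$ for $B_{\{x\}}$.

The \emph{trivial extension} of $V\in Z$ is the local ring $V(T):=V[T]_{M_V[T]}\subseteq K(T)$. Call a polynomial \emph{$V$--normalized} if it lies in $V[T]$ and one of its coefficients is $1$. Such a polynomial is a unit of $V(T)$. For $h\in K(T)$, put
$$
\Omega_h:=\{V\in Z\mid h\in V(T)\}.
$$
The next lemma is standard; part (3) is a pointwise form of the computation in \cite[Lemma 1]{df}.

\begin{lem}\label{triv}
Let $V\in Z$, $0\neq f=\sum_{i=0}^n a_iT^i\in K[T]$, and $0\neq h\in K(T)$.
\begin{enumerate}
\item[\rm(1)] $V(T)\cap K=V$.
\item[\rm(2)] $a_i/f\in V(T)$ for all $i$, and $1/f\in V(T)$ if and only if $1\in(a_0,\dots,a_n)V$.
\item[\rm(3)] There are $c\in K$ and a finite set $F\subseteq V$ such that $\Omega_h\cap B_F=B_c\cap B_F$. In particular, $\Omega_h$ is open in $Z^\ztop$.
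\item[\rm(4)] $V(T)$ is a valuation domain of $K(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x\in K\setminus V$, then $x^{-1}\in M_V$ is a nonunit of $V(T)$, so $x\notin V(T)$.

(2) Choose $j$ with $(a_0,\dots,a_n)V=a_jV$. Then $f/a_j$ is $V$--normalized, so $f$ equals $a_j$ up to a unit of $V(T)$. Both claims follow, in view of (1).

(3) and (4). Treating numerator and denominator as in (2), write $h=cp/q$, with $c\in K^\times$ and with $p,q$ both $V$--normalized. Let $F$ be the set of coefficients of $p$ and $q$. For each $W\in B_F$, the fraction $p/q$ is a unit of $W(T)$, so $h\in W(T)$ if and only if $c\in W$. This gives (3). Since $c$ or $c^{-1}$ lies in $V$, either $h$ or $h^{-1}$ lies in $V(T)$.
\end{proof}

\section{The Kronecker function ring and its prime spectrum}

For a nonempty subset $Y$ of $Z$, set $\kr(Y):=\bigcap\{V(T)\mid V\in Y\}$, so that $\kr(K|A)=\kr(Z)$. By Lemma \ref{triv}(2), this ring contains $A$, $T$, and all the fractions $a/f$, where $0\ne f\in K[T]$ and $a$ is a coefficient of $f$.

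The following lemma is the key step. Its idea comes from the familiar proof that an invertible ideal of a local ring is principal. For a related division by a coefficient over a local ring, see \cite{fl-nagata}.

\begin{lem}\label{local}
Let $L$ be a local subring of $K(T)$ containing $T$ and all the fractions $a/f$ above. Then $V:=L\cap K$ is a valuation domain of $K$, and $L=V(T)$.
\end{lem}

\begin{proof}
Let $0\neq f=\sum a_iT^i\in K[T]$. Since $L$ is local and
$$
\sum_i T^i\,\frac{a_i}{f}=1,
$$
some $a_j/f$ is a unit of $L$. Its inverse is the polynomial $p:=f/a_j$, whose coefficients $a_i/a_j=(a_i/f)\,p$ belong to $L\cap K=V$.

For $f=x+T$, with $x\in K^\times$, this says that $x\in V$ or $x^{-1}\in V$. So $V$ is a valuation domain of $K$. For general $f$, the polynomial $p$ is $V$--normalized, hence a unit of $V(T)$ as well as of $L$. Every nonzero $h\in K(T)$ is therefore the product of some $c\in K^\times$ and a unit of both rings, and
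$$
h\in L\iff c\in V\iff h\in V(T).\qedhere
$$
\end{proof}

\begin{thm}\label{main}
Let $K$ be a field, $A$ any subring of $K$, and $R:=\kr(K|A)$. The following maps are homeomorphisms, for the Zariski topologies and for the constructible topologies.
\begin{enumerate}
\item[\rm(1)] $\psi:\spec(R)\to\zar(K|A)$, \ $Q\mapsto R_Q\cap K$.
\item[\rm(2)] $\varphi:\zar(K(T)|R)\to\zar(K|A)$, \ $W\mapsto W\cap K$, with inverse $V\mapsto V(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
As noted in Section 2, it suffices to treat the Zariski topologies.

(1) For $V\in Z$, let $\sigma(V)\in\spec(R)$ be the contraction of the maximal ideal of $V(T)$. If $Q\in\spec(R)$, Lemma \ref{local} shows that $V:=\psi(Q)$ belongs to $Z$ and that $R_Q=V(T)$. Hence $\sigma(\psi(Q))=Q$.

For $x\in K$, the element $t_x:=1/(x+T)$ lies in $R$, and for every $V\in Z$ we have
$$
x\in V\iff x+T\in V(T)\iff t_x\notin\sigma(V).
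$$
Thus $\sigma(V)$ determines $V$. So $\sigma$ is a bijection with inverse $\psi$, and
\begin{equation}\label{basic}
\sigma(B_F)=D\Big(\prod_{x\in F}t_x\Big)\qquad\text{for every finite }F\subseteq K.
\end{equation}
In particular, $\sigma$ is open. It is continuous because, for $0\ne h\in R$, the set $\sigma^{-1}(D(h))=\Omega_{1/h}$ is open by Lemma \ref{triv}(3).

(2) By Lemmas \ref{triv}(1, 4) and \ref{local}, $\varphi$ and $V\mapsto V(T)$ are inverse bijections. The preimage of $B_x$ under the first is the open set $\{W\mid x\in W\}$. The preimage of $\{W\mid h\in W\}$ under the second is the open set $\Omega_h$.
\end{proof}

\begin{cor}\label{spectral}
The spaces $Z^\ztop$ and $Z^\cons$ are spectral, being canonically homeomorphic to the prime spectra of $\kr(K|A)$ and $\kr(K|A)^{\rm af}$, respectively. Moreover, $Z^\cons$ is compact and Hausdorff, and all the sets $B_F$ and $\Omega_h$ are clopen in it.
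\end{cor}

\begin{proof}
Apply Theorem \ref{main}(1), together with (O) and (H). By \eqref{basic}, $B_F$ is quasi-compact and open in $Z^\ztop$, hence clopen in $Z^\cons$. By Lemma \ref{triv}(3), $\Omega_h$ agrees with a clopen set near each point, so it is clopen too.
\end{proof}

\begin{oss}
(a) The ring $R=\kr(K|A)$ contains $T$, $1/T$, and $f(0)/f$ for each nonzero $f\in K[T]$. This is the definition of a \emph{$K$--function ring} in \cite{hk}. Thus all the assertions of \cite[Corollaries 3.6 and 3.11]{ffl} are now proved.

(b) Lemma \ref{local} also provides generators for $R$. Let $R_0\subseteq R$ be generated by $A$, $T$ and the fractions $a/f$. Each localization of $R_0$ at a prime has the form $V(T)$ with $V\in Z$, so it contains $R$. A domain is the intersection of its localizations, and therefore $R_0=R$.

(c) The description of $Z^\cons$ by ultrafilters follows as well. An ultrafilter $\mathscr U$ on $Y\subseteq Z$ has a unique limit $V$ in the compact Hausdorff space $Z^\cons$. Since each $B_x$ is clopen, $V=\{x\in K\mid B_x\cap Y\in\mathscr U\}$. As in any topological space, the closure of $Y$ is the set of all these limits.
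\end{oss}

\section{Applications to intersections and semistar operations}

In this section, the sets $Y$, $Y'$, $Y''$ are nonempty subsets of $Z$. Put
$$
Y^\uparrow:=\{V\in Z\mid V\supseteq W\text{ for some }W\in Y\},\qquad \widehat Y:=\Cl(Y)^\uparrow.
$$

Let $\FF(A)$ be the set of nonzero $A$-submodules of $K$, and $\f(A)$ the subset of finitely generated ones. A \emph{semistar operation} is an inclusion-preserving map $E\mapsto E^\star$ of $\FF(A)$ to itself such that $E\subseteq E^\star=(E^\star)^\star$ and $(xE)^\star=xE^\star$ for $x\in K^\times$. It is customary to require $K$ to be the quotient field of $A$, but we will not need this. Set $E^{\star_f}:=\bigcup\{F^\star\mid F\in\f(A),\ F\subseteq E\}$. The operation $\star$ is \emph{of finite type} if $\star=\star_f$. It is \emph{e.a.b.} if $(FG)^\star\subseteq(FH)^\star$ implies $G^\star\subseteq H^\star$, for $F,G,H\in\f(A)$.

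Each $Y$ gives a semistar operation $\wedge_Y$, and each $\star$ gives a subset $Z^\star$ of $Z$:
$$
E^{\wedge_Y}:=\bigcap_{V\in Y}EV,\qquad
Z^\star:=\{V\in Z\mid F^\star\subseteq FV\text{ for all }F\in\f(A)\}.
$$
Note that $K\in Z^\star$. The operation $\star$ is \emph{complete} if $\star=\wedge_{Z^\star}$.

For $E\in\FF(A)$, consider the set
\begin{equation}\label{UE}
U_E:=\{V\in Z\mid 1\in EV\}=\{V\in Z\mid E\not\subseteq M_V\}=\bigcup_{0\neq e\in E}B_{1/e}.
\end{equation}
Then $1\in E^{\wedge_Y}$ means that $Y\subseteq U_E$. For $x\in K^\times$, the conditions $x\in F^\star$ and $x\in FV$ are equivalent to $1\in(x^{-1}F)^\star$ and $V\in U_{x^{-1}F}$, respectively. Hence
\begin{equation}\label{Zstar}
Z^\star=\bigcap\{U_F\mid F\in\f(A),\ 1\in F^\star\}.
\end{equation}
If $F=(a_0,\dots,a_n)A$ and $f=\sum a_iT^i$, then $U_F=\Omega_{1/f}$ by Lemma \ref{triv}(2). So \eqref{Zstar} and Corollary \ref{spectral} show that $Z^\star$ is closed in $Z^\cons$. Clearly $Z^\star=(Z^\star)^\uparrow$.

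The next proposition contains both \cite[Theorem 4.6]{ffl} and \cite[Theorem 4.9]{ffl}. Its last step is the usual compactness argument identifying $\widehat Y$ with the closure of $Y$ in the inverse topology (cf.\ \cite[Proposition 2.1]{ol}).

\begin{prop}\label{closure}
For $V\in Z$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $V\in\widehat Y$.
\item[\rm(ii)] $V(T)\supseteq\kr(Y)$.
\item[\rm(iii)] $V\in Z^{\wedge_Y}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Let $h\in\kr(Y)$. The set $\Omega_h$ contains $Y$ and is closed in $Z^\cons$, so it contains $\Cl(Y)$. Being open in $Z^\ztop$, it also contains $\Cl(Y)^\uparrow$.

(ii)$\Rightarrow$(iii). Let $F\in\f(A)$ satisfy $Y\subseteq U_F$, and write $U_F=\Omega_{1/f}$ as above. Then $1/f\in\kr(Y)\subseteq V(T)$, so $V\in U_F$. Now use \eqref{Zstar}.

(iii)$\Rightarrow$(i). Let $x_1,\dots,x_n\in K\setminus V$ and $F:=(x_1^{-1},\dots,x_n^{-1})A$. Since $F\subseteq M_V$, we have $V\notin U_F$, so $Y\not\subseteq U_F$ by \eqref{Zstar}. Thus some member of $Y$ contains none of the $x_i$. This shows that $\Cl(Y)$ and the sets $Z\setminus B_x$, for $x\in K\setminus V$, have the finite intersection property. They are closed in the compact space $Z^\cons$, so they have a common point $W$. Then $W\in\Cl(Y)$ and $W\subseteq V$.
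\end{proof}

\begin{thm}\label{equal}
Let $Y,Y',Y''$ be nonempty subsets of $\zar(K|A)$.
\begin{enumerate}
\item[\rm(1)] $\zar(K(T)|\kr(Y))=\{V(T)\mid V\in\widehat Y\}$.
\item[\rm(2)] $(\wedge_{Y'})_f=(\wedge_{Y''})_f$ if and only if $\widehat{Y'}=\widehat{Y''}$.
\item[\rm(3)] $\bigcap Y=\bigcap\widehat Y$. In particular, two families of valuation domains with the same constructible closure have the same intersection.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $\kr(Y)\supseteq\kr(K|A)$, this follows from Theorem \ref{main}(2) and Proposition \ref{closure}.

(2) The first equality means that $\wedge_{Y'}$ and $\wedge_{Y''}$ agree on $\f(A)$. Since $\widehat Y=Z^{\wedge_Y}$, the restriction of $\wedge_Y$ to $\f(A)$ determines $\widehat Y$. Conversely, $\widehat Y$ determines that restriction, because $Y\subseteq\widehat Y=Z^{\wedge_Y}$ gives
\begin{equation}\label{fg}
F^{\wedge_Y}=F^{\wedge_{\widehat Y}}\qquad\text{for all }F\in\f(A).
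\end{equation}

(3) Take $F=A$ in \eqref{fg}.
\end{proof}

Part (1), with $A$ the prime subring of $K$ and $Y$ closed in $Z^\cons$, is \cite[Theorem 4.6]{ffl}. Part (2) is \cite[Theorem 4.9]{ffl}.

It remains to show that an e.a.b.\ operation of finite type has enough valuation domains. This fact goes back to Krull and Lorenzen, who used function rings and lattice-ordered groups, respectively (see \cite{ne}, and \cite{fl-eab} for the semistar setting). We obtain the valuation domain as the ring of multipliers of a maximal module. The argument is patterned on the classical existence proof for valuations, in which one shows that $x$ or $x^{-1}$ can be adjoined. The same case distinction underlies Lorenzen's later work on ideal systems \cite{cln}.

\begin{lem}\label{zorn}
Let $\star$ be an e.a.b.\ semistar operation of finite type, and let $E\in\FF(A)$ satisfy $1\notin E^\star$. Then $1\notin EV$ for some $V\in Z^\star$.
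\end{lem}

\begin{proof}
As $\star$ is of finite type, Zorn's Lemma gives an $A$-submodule $M\supseteq E$ of $K$ that is maximal subject to $1\notin M^\star$. By maximality, $M=M^\star$. The ring
$$
V:=\{x\in K\mid xM\subseteq M\}
$$
contains $A$, and $EV\subseteq M$, so $1\notin EV$.

Suppose that $x\in K^\times$ and that neither $x$ nor $x^{-1}$ lies in $V$. By maximality,
$$
1\in(M+xM)^\star\qquad\text{and}\qquad 1\in(M+x^{-1}M)^\star .
$$
Multiplying the second relation by $x$, we find that $F:=A+xA$ is contained in $(FM)^\star$. Since $\star$ is of finite type, $F\subseteq(FH)^\star$ for some $H\in\f(A)$ with $H\subseteq M$. Cancelling $F$ gives $1\in A^\star\subseteq H^\star\subseteq M$, a contradiction. Hence $V\in Z$.

For $0\neq m\in M$ we have $mV^\star=(mV)^\star\subseteq M$, so $V^\star=V$. If $G\in\f(A)$, then $GV=yV$ for some $y\in K^\times$, and $G^\star\subseteq(yV)^\star=yV=GV$. Thus $V\in Z^\star$.
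\end{proof}

We can now prove \cite[Theorem 4.13]{ffl}. The covering argument in (v)$\Rightarrow$(i) is due to Finocchiaro and Spirito \cite[Proposition 2.7]{fs}.

\begin{thm}\label{complete}
For a semistar operation $\star$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\star$ is e.a.b.\ and of finite type.
\item[\rm(ii)] $\star$ is complete.
\item[\rm(iii)] $\star=\wedge_Y$ for some closed subset $Y$ of $Z^\cons$ with $Y=Y^\uparrow$.
\item[\rm(iv)] $\star=\wedge_Y$ for some compact subspace $Y$ of $Z^\cons$.
\item[\rm(v)] $\star=\wedge_Y$ for some quasi-compact subspace $Y$ of $Z^\ztop$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $E\in\FF(A)$. Since $\star$ is of finite type, $E^\star\subseteq EV$ for all $V\in Z^\star$. If $x\in K\setminus E^\star$, then Lemma \ref{zorn}, applied to $x^{-1}E$, gives $V\in Z^\star$ with $x\notin EV$.

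(ii)$\Rightarrow$(iii). Take $Y:=Z^\star$ and use the observations following \eqref{Zstar}.

(iii)$\Rightarrow$(iv)$\Rightarrow$(v). By Corollary \ref{spectral}, the constructible topology is compact and is finer than the Zariski topology.

(v)$\Rightarrow$(i). Let $F,G,H\in\f(A)$ satisfy $(FG)^\star\subseteq(FH)^\star$. For each $V\in Y$ we have $FGV\subseteq FHV$. As $FV$ is principal and nonzero, $GV\subseteq HV$. Intersecting over $Y$ gives $G^\star\subseteq H^\star$, so $\star$ is e.a.b.

Now let $E\in\FF(A)$ and $0\neq x\in E^\star$. By \eqref{UE}, applied to $x^{-1}E$, the open sets $B_{x/e}$, for $0\neq e\in E$, cover $Y$. Choose a finite subcover $B_{x/e_1},\dots,B_{x/e_n}$. Then $x\in(e_1,\dots,e_n)V$ for all $V\in Y$, that is, $x\in((e_1,\dots,e_n)A)^\star$. So $\star$ is of finite type.
\end{proof}

\begin{cor}
For every nonempty $Y\subseteq\zar(K|A)$, we have $(\wedge_Y)_f=\wedge_{\Cl(Y)}=\wedge_{\widehat Y}$.
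\end{cor}

\begin{proof}
The sets $\Cl(Y)$ and $\widehat Y=Z^{\wedge_Y}$ are closed in $Z^\cons$, so they define operations of finite type by Theorem \ref{complete}. Both operations agree with $\wedge_Y$ on $\f(A)$, by \eqref{fg} and the inclusions $Y\subseteq\Cl(Y)\subseteq\widehat Y$.
\end{proof}

\end{document}
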